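\documentclass[oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,a4wide}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{mainthm}[thm]{Main Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{claim}[thm]{Claim}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\set}[2]{\left\{#1\,\middle|\,#2\right\}}

\begin{document}

\title{On NIP formulas with no NIP uniform definition of types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a formula of dimension two such that every formula which uniformly defines its types over finite sets has the independence property, and we show that this cannot happen in dimension one. This answers a question of Eshel and Kaplan. It also shows that proper and majority-vote sample compression schemes, of whatever size, cannot in general be chosen canonically.
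\end{abstract}

\maketitle

\section{Introduction}

Fix a theory $T$ and a formula $\varphi(x,y)$. A \emph{uniform definition} for $\varphi$ is a single formula $\psi(y,z)$ such that, for every finite set $A$ with at least two elements, each $\varphi$-type over $A$ is defined by an instance of $\psi$ with parameters from $A$ (see Definition \ref{def:uniform}). The \emph{dimension} of $\varphi$ is the largest size of a set $A$ over which there are $2^{|A|}$ $\varphi$-types, so $\varphi$ is NIP exactly when its dimension is finite. Every NIP formula has a uniform definition. When the theory is not NIP, one would like to know whether passing from $\varphi$ to $\psi$ can be done without leaving the class of NIP formulas.

Uniform definitions were found for weakly o-minimal theories in \cite{JL}, for dp-minimal theories in \cite{Gui}, and for NIP theories in \cite{CS}. Eshel and Kaplan \cite{EK} then obtained them for an NIP formula in an arbitrary theory, building on \cite{MY} and \cite{CCT}. Their paper ends with two questions. One concerns honest definitions and was answered positively in \cite{BKS}. The other \cite[Section 3.1]{EK} asks whether the uniform definition can itself be taken to be NIP. They showed that it can when $\varphi$ is stable, and when $T$ has definable Skolem functions.

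The corresponding results in learning theory all point towards a positive answer. The sample compression scheme of Moran and Yehudayoff \cite{MY} outputs a vote among boundedly many concepts. So does the recent scheme of Cai et al.\ \cite{Cai}, which has size $O(d^2\log^2 d)$ in dimension $d$. Chernikov \cite{Che} has shown that with size $2^{O(d)}$ one can even output a single concept. In each case the outputs form a VC-class. These schemes depend on arbitrary choices, such as a linear order on the concepts, so they do not yield formulas. We show that the choices cannot be avoided, and we determine the dimension in which the problem first appears.

\begin{mainthm}
For $d<\omega$, the following are equivalent.
\begin{enumerate}
\item $d\leq1$.
\item In every theory, every formula of dimension at most $d$ has an NIP uniform definition.
\end{enumerate}
\end{mainthm}

(This is Theorem \ref{thm:main}.) The counterexample uses nothing about $\psi$ except invariance under automorphisms. It therefore gives a concept class of VC-dimension two for which the outputs of \emph{every} invariant compression scheme have infinite VC-dimension, however many examples and however much side information the scheme keeps (Corollary \ref{cor:schemes}). It also shows that the honest definitions of \cite{BKS} cannot always be NIP.

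The counterexample is made from two classical objects.

The first is a right-angled Coxeter group, together with the half-spaces of its Davis complex \cite{Dav,Sag}. If the defining graph has no triangles then no three half-spaces cross pairwise, which bounds the dimension by two. A half-space which crosses all the parameters is exchanged with its complement by a reflection fixing those parameters. A definition must therefore treat the two alike, which no actual type does.

The second is Henson's generic triangle-free graph \cite{Hen}. Taking it as the defining graph lets us decide freely which half-spaces the parameters cross. The forced discrepancy then produces the independence property.

\begin{rem}
Claims \ref{claim:parity} and \ref{claim:cross} are standard facts about walls in Coxeter groups and cube complexes. We give direct proofs, so no knowledge of that theory is needed. Concept classes coming from such complexes are familiar as examples of ample classes \cite{CCMW}. Group actions have been used before to rule out invariant choices in model theory, for instance to rule out invariant measures in \cite{CHK}. The positive half of the theorem rests on the well-known tree structure of classes of dimension one \cite{BD}. The existence of a uniform definition in that case is already in \cite{Gui}, and the only point here is to make it NIP.

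Our result concerns the form of a uniform definition and not its length. It does not improve the bound of \cite{Cai}, and it does not decide the conjecture of Floyd and Warmuth \cite{FW} that size $O(d)$ suffices.

Section \ref{sec:proof} gives the definitions and the proofs, and Section \ref{sec:open} discusses what remains open.
\end{rem}

\section{Proof of the main theorem}\label{sec:proof}

Structures may be many-sorted. For a tuple of variables $y$, $M^y$ is the set of its assignments in $M$. We write $\varphi^0=\varphi$ and $\varphi^1=\neg\varphi$.

\begin{defn}
A family $\mathcal F\subseteq\PP(X)$ \emph{shatters} $B\subseteq X$ if $\set{F\cap B}{F\in\mathcal F}=\PP(B)$. Its \emph{VC-dimension} is the supremum of the sizes of the finite sets it shatters, and it is a \emph{VC-class} if this is finite.

The \emph{dimension} of $\varphi(x,y)$ in $T$ is the supremum, over $M\vDash T$, of the VC-dimension of the family $\set{\varphi(c,M)}{c\in M^x}\subseteq\PP(M^y)$. In the notation of \cite{EK} this is $VC_T(\varphi^{opp})$. A formula is \emph{NIP} if its dimension is finite, and otherwise it has the \emph{independence property}.
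\end{defn}

A family is a VC-class iff its dual is. Hence a formula $\psi(y,z)$ is NIP iff $\set{\psi(M,b)}{b\in M^z}$ is a VC-class in every model $M$.

\begin{defn}\label{def:uniform}
Let $z$ be a $k$-tuple of copies of $y$. A formula $\psi(y,z)$ is a \emph{uniform definition} for $\varphi(x,y)$ in $T$ if for every $M\vDash T$, every finite $A\subseteq M^y$ with $|A|\geq2$ and every $c\in M^x$, there is $b\in A^k$ with
\[
\psi(M,b)\cap A=\varphi(c,M)\cap A.
\]
\end{defn}

\begin{defn}
Let $\CC\subseteq\PP(X)$ and let $I$ be any set. A \emph{compression scheme} for $\CC$ with $k$ points and side information $I$ is a map $\rho:X^k\times I\to\PP(X)$ such that, for every finite $A\subseteq X$ with $|A|\geq2$ and every $c\in\CC$, some $(b,i)\in A^k\times I$ satisfies $\rho(b,i)\cap A=c\cap A$. The scheme is \emph{invariant} if $\rho(gb,i)=g\rho(b,i)$ for every permutation $g$ of $X$ which preserves $\CC$. It is \emph{proper} if its range is contained in $\CC$.
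\end{defn}

This covers the usual labeled schemes, since the number of retained examples and their labels can be made part of $i$.

The one outside result needed for the construction is the following.

\begin{fact}[{\cite{Hen}}]\label{fact:henson}
There is a countable triangle-free graph $(S,\sim)$ such that every finite triangle-free graph is isomorphic to an induced subgraph of it, and every isomorphism between two of its finite induced subgraphs extends to an automorphism.
\end{fact}

We can now state the result.

\begin{thm}\label{thm:main}
For $d<\omega$, the following are equivalent.
\begin{enumerate}
\item $d\leq1$.
\item For every theory $T$, every formula of dimension at most $d$ in $T$ has an NIP uniform definition in $T$.
\end{enumerate}
\end{thm}

We begin with (2) implies (1), for which we need a formula of dimension at most two with no NIP uniform definition. Let $(S,\sim)$ be as in Fact \ref{fact:henson}; in particular $s\not\sim s$ for all $s$. Let
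\[
W=\left\langle S\ \middle|\ s^2=1\text{ for }s\in S,\quad st=ts\text{ for }s\sim t\right\rangle.
\]
For $s\in S$, let $K_s\leq W$ be the subgroup generated by $s$ and its neighbors.

\begin{defn}
Given $s\in S$ and a word $r_1\cdots r_n$ in the letters $S$, let $\delta_s(r_1\cdots r_n)\in\mathbb Z/2$ be the parity of the number of positions $i$ such that $r_i=s$ and the product $r_1\cdots r_{i-1}$ lies in $K_s$.
\end{defn}

\begin{claim}\label{claim:parity}
The value of $\delta_s$ on a word depends only on the element of $W$ it represents. Moreover, for $u\in W$:
\begin{enumerate}
\item[(a)] if $r\in S$, then $\delta_s(ur)\neq\delta_s(u)$ iff $r=s$ and $u\in K_s$;
\item[(b)] if $v\in K_s$, then $\delta_s(vu)=\delta_s(v)+\delta_s(u)$.
\end{enumerate}
\end{claim}

\begin{proof}
Two words represent the same element iff they are connected by moves of two kinds: inserting or deleting a pair $rr$, and swapping consecutive letters $r,r'$ with $r\sim r'$. A move does not change the product preceding any position that it does not touch, so we need only consider moves involving the letter $s$.

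Inserting $ss$ after a prefix with product $u$ creates two positions, preceded by $u$ and by $us$. Both or neither of these lie in $K_s$. Swapping $s$ with a neighbor $r$ changes the product preceding that occurrence of $s$ from $u$ to $ur$, or conversely. Since $r\in K_s$, this does not affect membership in $K_s$. So $\delta_s$ is well defined on $W$.

Part (a) is immediate from the definition. For (b), concatenate words for $v$ and $u$, and note that $vp\in K_s$ iff $p\in K_s$.
\end{proof}

Put
\[
D_s=\set{u\in W}{\delta_s(u)=0},\qquad \overline D_s=W\setminus D_s.
\]
We have $\delta_s(1)=0$, $\delta_s(s)=1$, and $\delta_s(r)=0$ for every letter $r\neq s$. Hence every $D_s$ contains $1$, and the sets $D_s$ are pairwise distinct. By Claim \ref{claim:parity}(b), every $v\in K_s$ sends $D_s$ to $D_s$ or to $\overline D_s$, and more precisely
\begin{equation}\label{eq:reflect}
sD_s=\overline D_s,\qquad rD_s=D_s\quad\text{for }r\sim s.
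\end{equation}

\begin{defn}
A \emph{half-space} is a subset of $W$ of the form $wD_s$ with $w\in W$ and $s\in S$. Let $X$ be the set of half-spaces. Let $M$ be the structure with the two sorts $W$ and $X$ whose only relation is membership, and let $\varphi(x,y)$ be the formula $x\in y$.
\end{defn}

The group operation is not part of the structure. By \eqref{eq:reflect}, $X$ is closed under complements. We will use two kinds of automorphisms of $M$.
\begin{itemize}
\item Each $w\in W$ acts on both sorts by left multiplication.
\item Each automorphism $\beta$ of the graph induces an automorphism of the group $W$, with $\delta_{\beta s}(\beta u)=\delta_s(u)$. Thus $\beta(wD_s)=\beta(w)D_{\beta s}$, and $\beta$ is an automorphism of $M$.
\end{itemize}

Say that two subsets of $W$ \emph{cross} if all four of the intersections formed from them and their complements are nonempty.

\begin{claim}\label{claim:cross}
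If $h=wD_s$ and $h'=w'D_t$ cross, then $s\sim t$.
\end{claim}

\begin{proof}
Suppose that $s\not\sim t$, allowing $s=t$. Put $K=wK_s$ and $K'=w'K_t$. If $s=t$ and $K=K'$, then $w'\in wK_s$, so $h'$ is $h$ or its complement and the two do not cross. Assume that this is not the case.

A \emph{step} is a passage from $u$ to $ur$ with $r\in S$. By Claim \ref{claim:parity}(a), a step changes membership in $h$ only if $r=s$ and $u\in K$. Likewise it changes membership in $h'$ only if $r=t$ and $u\in K'$.

Membership in $h'$ is constant on $K$. Indeed, any two elements of $K$ are joined by steps inside $K$ whose letters are $s$ or neighbors of $s$. If one of these steps changed membership in $h'$, its letter would be $t$ and it would start in $K\cap K'$. As $t\not\sim s$, this would force $t=s$. Then $K$ and $K'$ would be intersecting cosets of the same subgroup, hence equal, which we have excluded. Symmetrically, membership in $h$ is constant on $K'$.

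So we may choose $E\in\{h,W\setminus h\}$ and $E'\in\{h',W\setminus h'\}$ with $K'\subseteq E$ and $K\subseteq E'$. Given $u\in W$, take a shortest sequence of steps from $u$ to an element of $K\cup K'$. None of these steps starts in $K\cup K'$, so none changes membership in $h$ or in $h'$. The sequence ends in $E\cup E'$, and therefore $u\in E\cup E'$. Thus the complements of $E$ and $E'$ are disjoint, and $h,h'$ do not cross.
\end{proof}

\begin{claim}\label{claim:dim}
The dimension of $\varphi$ in $\operatorname{Th}(M)$ is $2$.
\end{claim}

\begin{proof}
Having a shattered set of a given finite size is a first-order property, so we may work in $M$. A pair of half-spaces is shattered iff they cross. If three half-spaces $w_jD_{s_j}$ ($j<3$) were shattered, they would cross pairwise, and by Claim \ref{claim:cross} the vertices $s_0,s_1,s_2$ would form a triangle. On the other hand, if $s\sim t$ then the elements $1,s,t,st$ show that $D_s$ and $D_t$ cross.
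\end{proof}

The next proposition is the heart of the matter. It describes a single type for each $k$, and shows that every set which agrees with that type and is invariant over $k$ of its parameters has a complicated orbit.

\begin{prop}\label{prop:key}
For every $k\geq1$ there is a set $A\subseteq X$ of size $2k+2$ with the following property. Suppose that $Q\subseteq X$ satisfies
\[
Q\cap A=\varphi(1,M)\cap A,
\]
and that $Q$ is invariant under the pointwise stabilizer $\Aut(M/B)$ of some $B\subseteq A$ with $|B|\leq k$. Then the family $\set{gQ}{g\in\Aut(M)}$ has infinite VC-dimension.
\end{prop}

\begin{proof}
Choose $2k+2$ pairwise non-adjacent vertices of $S$, split them into sets $S^+$ and $S^-$ of size $k+1$, and let
\[
A=\set{D_s}{s\in S^+}\cup\set{\overline D_s}{s\in S^-}.
\]
The element $1\in W$ lies in the half-spaces of the first kind and not in those of the second. So the hypothesis on $Q$ says that $D_s\in Q$ for $s\in S^+$ and $\overline D_s\notin Q$ for $s\in S^-$.

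Enlarging $B$ if necessary, assume that it is nonempty. Let $U\subseteq S^+\cup S^-$ be the set of vertices which index the members of $B$, so $1\leq|U|\leq k$. Call a vertex $s\in S\setminus U$ \emph{far} if it is adjacent to no vertex of $U$, and \emph{near} if it is adjacent to every vertex of $U$. By Fact \ref{fact:henson}, the graph automorphisms fixing $U$ pointwise are transitive on the far vertices and transitive on the near vertices. As automorphisms of $M$ they fix $B$ pointwise, so they preserve $Q$.

Both $S^+\setminus U$ and $S^-\setminus U$ are nonempty and consist of far vertices. By transitivity,
\begin{equation}\label{eq:far}
D_s\in Q\quad\text{and}\quad\overline D_s\notin Q\qquad\text{for every far }s.
\end{equation}

Now let $s$ be near. By \eqref{eq:reflect}, left multiplication by $s$ fixes $D_t$ and $\overline D_t$ for every $t\in U$, so it preserves $Q$. It also exchanges $D_s$ and $\overline D_s$. Hence $D_s\in Q$ iff $\overline D_s\in Q$. By transitivity on the near vertices, one of the following holds.
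\begin{enumerate}
\item[(i)] For every near $s$, neither $D_s$ nor $\overline D_s$ is in $Q$.
\item[(ii)] For every near $s$, both $D_s$ and $\overline D_s$ are in $Q$.
\end{enumerate}

Fix $n<\omega$ and distinct, pairwise non-adjacent vertices $s_0,\dots,s_{n-1}$. Given $J\subseteq n$, form a graph on $U$ and $n$ new vertices $t_0,\dots,t_{n-1}$ by joining $t_j$ to all of $U$ for each $j\in J$, with no other edges. This graph is bipartite, hence triangle-free. By Fact \ref{fact:henson} it embeds in $S$ as an induced subgraph. Since $U$ has no edges in $S$, we may compose with an automorphism and assume that the embedding is the identity on $U$.

Thus we have distinct, pairwise non-adjacent $t_0,\dots,t_{n-1}\in S$ such that $t_j$ is near for $j\in J$ and far for $j\notin J$. Applying Fact \ref{fact:henson} once more, let $\beta_J$ be a graph automorphism with $\beta_J(t_j)=s_j$ for all $j<n$.

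In case (i), \eqref{eq:far} gives
\[
D_{s_j}\in\beta_JQ\iff D_{t_j}\in Q\iff j\notin J.
\]
In case (ii), it gives
\[
\overline D_{s_j}\in\beta_JQ\iff\overline D_{t_j}\in Q\iff j\in J.
\]
As $J$ varies, the sets $\beta_JQ$ shatter $\set{D_{s_j}}{j<n}$ in the first case and $\set{\overline D_{s_j}}{j<n}$ in the second. Since $n$ was arbitrary, the proposition follows.
\end{proof}

\begin{proof}[Proof of (2) implies (1)]
By Claim \ref{claim:dim} it is enough to show that every uniform definition $\psi(y,z)$ for $\varphi$ in $\operatorname{Th}(M)$ has the independence property. Let $z$ have length $k$; adding a dummy variable, we may assume $k\geq1$. Take $A$ from Proposition \ref{prop:key}, and $b\in A^k$ such that $Q=\psi(M,b)$ agrees with $\varphi(1,M)$ on $A$. Every automorphism which fixes $b$ preserves $Q$. So the sets $gQ=\psi(M,gb)$, for $g\in\Aut(M)$, form a family of infinite VC-dimension.
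\end{proof}

We turn to the other direction.

\begin{proof}[Proof of (1) implies (2)]
Let $\varphi(x,y)$ have dimension at most one in $T$, and let $N\vDash T$. The \emph{sides} of $a\in N^y$ are the two sets $\varphi(N,a)^\varepsilon\subseteq N^x$, $\varepsilon<2$. Complements are taken in $N^x$. The assumption on the dimension says that
\begin{equation}\label{eq:nested}
\text{for all }a,a'\in N^y,\text{ some side of }a\text{ is disjoint from some side of }a'.
\end{equation}
Call a side $Z$ \emph{nontrivial} if $\emptyset\neq Z\neq N^x$. A nontrivial side $Z$ \emph{selects} a side $Y$ if
\[
Z\subseteq Y,\qquad\text{or}\qquad Z^c\subseteq Y\text{ and }Z\cap Y\neq\emptyset.
\]

Any two sides selected by $Z$ intersect. This is clear if both contain $Z^c$. Otherwise one of them contains $Z$, and the other meets $Z$.

Next, $Z$ selects exactly one side of each $a$. It cannot select both, since they are disjoint. By \eqref{eq:nested}, some side $Y$ of $a$ contains $Z$ or contains $Z^c$. In the first case $Y$ is selected. In the second, either $Y$ meets $Z$ and is selected, or $Z\subseteq Y^c$ and $Y^c$ is selected.

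For $\varepsilon<2$, let $\theta_\varepsilon(y,z)$ be the formula saying that $\varphi(N,z)^\varepsilon$ is nontrivial and selects $\varphi(N,y)$. Let $\theta_2(y)$ be $\forall x\,\varphi(x,y)$. These formulas do not depend on $N$.

The formulas $\theta_0,\theta_1$ are NIP. Indeed, given $a,a'$, choose disjoint sides as in \eqref{eq:nested}. No nontrivial $Z$ selects both of them, so the instances of $\theta_\varepsilon$ coming from nontrivial sides do not shatter $\{a,a'\}$. All other instances define the empty set.

Now let $A\subseteq N^y$ be finite and nonempty, and let $c\in N^x$. Among the sides of elements of $A$ which contain $c$, choose one that is minimal under inclusion, say $Z=\varphi(N,b)^\varepsilon$ with $b\in A$. If $Z=N^x$, then by minimality all these sides equal $N^x$, and $\theta_2$ agrees with $\varphi(c,N)$ on $A$.

Otherwise $Z$ is nontrivial. Let $Y$ be the side of some $a\in A$ which contains $c$. If $Z$ did not select $Y$, it would select $Y^c$. Since $c\in Z\setminus Y^c$, this would mean that $Z^c\subseteq Y^c$ and $Z\cap Y^c\neq\emptyset$. That is, $Y\subsetneq Z$, contrary to minimality. So $Z$ selects $Y$, and $\theta_\varepsilon(N,b)$ agrees with $\varphi(c,N)$ on $A$.

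Finally, let $\psi(y,z\,z_0z_1)$ be $\theta_0(y,z)$ when $z_0=z_1=z$, be $\theta_1(y,z)$ when $z_0=z_1\neq z$, and be $\theta_2(y)$ when $z_0\neq z_1$. If $|A|\geq2$ then each of the three cases can be arranged with parameters from $A$, for any given value of $z$ in $A$. So $\psi$ is a uniform definition. Its instances form a union of three VC-classes, so it is NIP.
\end{proof}

This completes the proof of Theorem \ref{thm:main}. For the rest of the section, $M$ and $\varphi$ are again those of the counterexample.

\begin{cor}\label{cor:schemes}
The class $\CC=\set{\varphi(w,M)}{w\in W}\subseteq\PP(X)$ has VC-dimension two, and the range of every invariant compression scheme for $\CC$ has infinite VC-dimension. In particular, no invariant scheme for $\CC$ is proper, and none outputs only Boolean combinations of a bounded number of members of $\CC$.
\end{cor}

\begin{proof}
Let $\rho$ be an invariant scheme with $k$ points, where we may assume $k\geq1$. Take $A$ from Proposition \ref{prop:key}, and $(b,i)\in A^k\times I$ such that $Q=\rho(b,i)$ agrees with $\varphi(1,M)$ on $A$. Automorphisms of $M$ permute $X$ and preserve $\CC$, so $gQ=\rho(gb,i)$ for all $g\in\Aut(M)$. Hence the proposition applies to $Q$, and the whole orbit of $Q$ lies in the range of $\rho$.

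For the last statement, the Sauer--Shelah lemma shows that Boolean combinations of $m$ members of $\CC$ have at most $2^{2^m}(n+1)^{2m}$ traces on a set of size $n$. They therefore form a VC-class.
\end{proof}

\begin{rem}
One can also prevent $\psi$ from being helped by additional fixed parameters. Let $M'$ be the disjoint union of infinitely many copies of $M$, with no relations between different copies. A shattered set lies inside one copy, and the other copies contribute only the empty trace. Among any three half-spaces of a copy there are two which do not cross, and this excludes two traces on the three. So the dimension is still two.

A formula with parameters from $M'$ is invariant under all automorphisms of any copy which avoids those parameters. Applying Proposition \ref{prop:key} in such a copy, we see that the formula has the independence property if it is a uniform definition.
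\end{rem}

\section{Open questions}\label{sec:open}

\subsection{Tame theories}

Something of the hoped-for statement does survive in general. The proof in \cite{EK} produces a universal formula and an existential formula which both define the given type. Both are built from a bounded number of consistent conditions on $x$. Any choice of realizations of these conditions gives a majority vote which is implied by the first formula and implies the second, and these votes form a VC-class. So an NIP family always lies between the two definitions. Theorem \ref{thm:main} shows that in general it cannot be selected using parameters from $A$ alone.

An assumption on the theory can remove the obstruction. There is none if $T$ is NIP. There is none if $T$ does not have the strict order property, since NIP formulas are then stable \cite[Chapter II, Theorem 4.7]{She} and \cite[Section 3.1]{EK} applies.

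\begin{question}
Does every NIP formula in an $\mathrm{NTP}_2$ theory have an NIP uniform definition?
\end{question}

\subsection{Finite classes}

The reflections in the near vertices generate an infinite group, and it is this group that prevents a canonical choice in our example. In a finite class one can always average over the concepts consistent with the retained examples. However, it is not clear that the averages can be rounded to a VC-class in an invariant way.

\begin{question}
Is there a function $f$ such that every finite class of VC-dimension $d$ has an invariant compression scheme with $k+\log_2|I|\leq f(d)$ whose range has VC-dimension at most $f(d)$?
\end{question}

\subsection{The number of parameters}

The conjecture of Floyd and Warmuth has a definable counterpart. A positive answer would give compression schemes with $O(d)$ points. A negative answer would show that any proof of their conjecture has to make choices that are not first-order definable, as Corollary \ref{cor:schemes} shows for the theorems of \cite{MY,Cai,Che}.

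\begin{question}
Does every formula of dimension $d\geq1$ have a uniform definition with $O(d)$ parameters?
\end{question}

\end{document}
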